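\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wconv}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}

\title{The exact threshold at the edge of Donsker's Theorem:\\ Limit laws of multiscale scan statistics}
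\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Köhne and Mies gave a sufficient condition under which the Hölder seminorm of a process, taken at the critical modulus, converges in distribution above a threshold. We determine the smallest such threshold and describe what happens below it. We replace their uniform tail bound by a weaker integrated one, and show that the new condition is also necessary. Necessity holds for iid sums with any admissible modulus and no tail assumption, and for the whole class of nonstationary nonlinear time series that they consider. In these cases every limit point is the maximum of the Gaussian seminorm and an independent small-scale term. For iid noise and Lévy's modulus, this term is $\sqrt2$ times the optimal sub-Gaussian parameter. For stationary time series we characterize when a limit law exists, and we show that it may fail to exist. The summability condition on the dependence is optimal. As a consequence, the size of the multiplicatively weighted multiscale test can tend to one. For iid sub-Gaussian noise we give a modification that has exact asymptotic size at every level.
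\end{abstract}

\section{Introduction}

In the signal discovery problem one observes
\[
Y_i=\theta_n\one(a_n<i\le a_n+l_n)+\eta_i,\qquad i=1,\dots,n,
\]
with centered noise $\eta_i$, and tests $\theta_n=0$ without knowing the integers $a_n$ and $l_n$. For Gaussian noise, the additively penalized scan statistic of \citet{DS} attains the optimal detection rate on all scales at once. To deal with other noise distributions, \citet{KM} proposed the statistic
\[
T_n^*=|S_n^Y|_{\rho_2}=\sup_{0\le u<v\le1}\frac{|S_n^Y(v)-S_n^Y(u)|}{\rho_2(v-u)},\qquad \rho_2(h)=\sqrt{h\log(e/h)},
\]
where $S_n^Y$ is the interpolated partial sum process of the data. Hölderian invariance principles, such as those of \citet{RS} and \citet{Giraudo}, do not reach Lévy's modulus $\rho_2$. The main theorem of \citet[Thm.~2.2]{KM} provides a substitute. Let the modulus $\rho$ satisfy
\begin{equation}
\rho(zh)\le K_0z^p\rho(h),\qquad z,h\in[0,1],\tag{R}\label{R}
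\end{equation}
for some $K_0,p>0$, and let the processes $W_n$ converge to $W$ in finite dimensional distributions. Suppose that for every $t>C$ there are $K(t)<\infty$ and $\kappa(t)>1$ with
\begin{equation}
P\big(|W_n(v)-W_n(u)|>t\rho(v-u)\big)\le K(t)(v-u)^{\kappa(t)}\quad\text{for all } n \text{ and } u<v.\tag{T}\label{T}
\end{equation}
Then $|W_n|_\rho\vee C\wconv|W|_\rho\vee C$, which they call thresholded weak convergence. They show by example that some threshold is needed. Their results do not say which threshold is the smallest, or how the statistic behaves below it. Both questions matter, because the threshold decides at which significance levels the test is valid.

\citet{Mies26} has since proved thresholded convergence of Besov--Orlicz seminorms of iid sums, again under a sufficient condition, and \citet{BK} meet the same obstruction for functional time series. On the smallest scales the problem is related to the law of \citet{ER}. For iid noise with exponential moments, \citet{Shao} found the almost sure growth rate of the unweighted scan statistic. \citet{Steinebach} simplified the proof, and \citet{KW} obtained Gumbel limits.

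This paper answers both questions. We define a constant $\tau$ through the expected measure of the set of short intervals on which $W_n$ has a large increment. It depends only on the laws of single increments. It is never larger than the constant in \eqref{T}, and it can be smaller by an arbitrary factor. Convergence always holds above $\tau$ (Theorem~\ref{thm:suff}). Our main result is the converse (Theorem~\ref{thm:exact}): under weak dependence no smaller threshold works, unless ordinary weak convergence holds anyway. Moreover, all limit points have the form
\[
|W|_\rho\vee M,\qquad M\le\tau,\quad M\text{ independent of }W.
\]
This covers iid sums for every modulus with \eqref{R} (Theorem~\ref{thm:iid}), and it covers the time series of \citet{KM} with no additional assumption (Corollary~\ref{cor:ts}). For iid noise and $\rho_2$, the variable $M$ is constant. One might expect the same for stationary time series. This turns out to be false, and Theorem~\ref{thm:stat} gives the necessary and sufficient condition.

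Section~\ref{sec:theory} states the probabilistic results, and Section~\ref{sec:stat} draws the consequences for testing. The proofs are in the Appendix.

\subsection*{Notation}
A modulus is a continuous nondecreasing function $\rho$ on $[0,1]$ that vanishes exactly at $0$. All moduli are assumed to satisfy \eqref{R}; for $\rho_2$ one may take $K_0=\sqrt2$ and $p=1/4$. For an interval $J=[u,v]\subset[0,1]$ we write $|J|=v-u$ and $f(J)=f(v)-f(u)$, and
\[
|f|_{\rho,h}=\sup_{0<|J|\le h}\frac{|f(J)|}{\rho(|J|)},\qquad |f|_\rho=|f|_{\rho,1},\qquad w(f,h)=\sup_{|J|\le h}|f(J)|.
\]
Seminorms take values in $[0,\infty]$. We write $X_n\wconv_cX$ for $X_n\vee c\wconv X\vee c$. Let $Z_\ell=\eta_1+\dots+\eta_\ell$, and let $S_n$ be the polygonal line with $S_n(\ell/n)=Z_\ell/\sqrt n$. The process $S_n^Y$ is built in the same way from the $Y_i$. The intervals $[(i-1)/n,i/n]$ are called cells. Finally, $B$ is a standard Brownian motion, $\|X\|_{\psi_2}=\inf\{c:\E e^{X^2/c^2}\le2\}$, and $K$ denotes a universal constant.

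\section{Asymptotic theory}\label{sec:theory}

Let $W_n$ be processes with paths in $C[0,1]$. We equip the set of intervals $J=[u,v]\subset[0,1]$ with the scale invariant measure $\mu(dJ)=du\,dv/(v-u)^2$.

\begin{definition}
The \emph{exceedance intensity} and the \emph{exceedance threshold} of $(W_n)$ are
\begin{align*}
\nu_n(t,h)&=\int_{|J|\le h}P\big(|W_n(J)|>t\rho(|J|)\big)\,\mu(dJ),\\
\tau=\tau(W_\cdot)&=\inf\Big\{t>0:\ \lim_{h\to0}\limsup_{n\to\infty}\nu_n(t,h)=0\Big\}\in[0,\infty].
\end{align*}
Suppose that, along a subsequence, $(W_n,(|W_n|_{\rho,1/k})_{k\ge1})\wconv(W,(M_k)_{k\ge1})$ in the space $C[0,1]\times[0,\infty]^\N$. Then the decreasing limit $M=\lim_kM_k$ is called a \emph{small-scale limit}.
\end{definition}

Neither $\tau$ nor $M$ changes if $\rho$ is replaced by a modulus that is asymptotically equivalent at $0$.

\begin{theorem}[Sufficiency]\label{thm:suff}
For every $\eps>0$ there is $c_\eps=c(\eps,K_0,p)<\infty$ such that, for all $n,t,h$,
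\begin{equation}\label{eq:max}
P\big(|W_n|_{\rho,h}>(1+\eps)t\big)\le c_\eps\,\nu_n(t,h).
\end{equation}
Suppose that $\tau<\infty$ and that the finite dimensional distributions of $W_n$ converge to those of $W$. Then every subsequence has a further subsequence along which
\begin{equation}\label{eq:limit}
(W_n,|W_n|_\rho)\wconv(W,\ |W|_\rho\vee M)
\end{equation}
for a small-scale limit $M\le\tau$. In particular, $|W_n|_\rho\wconv_\tau|W|_\rho$.
\end{theorem}

\begin{remark}
Under \eqref{T} we have $\nu_n(t,h)\le K(t)\int_0^hr^{\kappa(t)-2}dr$ for $t>C$, so that $\tau\le C$. The gap can be large. Let the $\eta_i$ be independent centered Gaussian, with variance $v>1$ for $i\le n^{1/v}$ and variance $1$ otherwise, and take $W_n=S_n$ and $\rho=\rho_2$. The first cell forces $C\ge\sqrt{2v}$ in \eqref{T}. Now let $\sqrt2<t<\sqrt{2v}$ and $c=t^2/(2v)$. The intervals that avoid the first $n^{1/v}$ cells contribute $O(h^{t^2/2-1})$ to $\nu_n(t,h)$. The others contribute at most
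\[
2n^{1/v-1}\int_0^hr^{c/\min(1,nr)-2}\,dr=O(n^{1/v-c})\to0.
\]
Thus $\tau\le\sqrt2\le|B|_{\rho_2}$, and ordinary weak convergence holds for every $v$.
\end{remark}

For the converse we need a notion of weak dependence.

\begin{definition}\label{def:range}
A sequence $(V_n)$ of continuous processes with $V_n(0)=0$ has \emph{finite range} if there are positive numbers $r_n\to0$ with the following properties.
\begin{itemize}
\item[(a)] If two finite unions of closed intervals are at distance at least $r_n$, then the increments of $V_n$ within the first are independent of those within the second.
\item[(b)] For every $t>0$ there is $a>0$ such that $\nu_n(t,ar_n)\to0$.
\end{itemize}
A sequence $(W_n)$ with $W_n(0)=0$ is \emph{approximable} if for every $\eps>0$ one can write $W_n=V_n+R_n$, where $(V_n)$ has finite range, $\tau(R_\cdot)\le\eps$, and $\sup_{n,u}\E|R_n(u)|\le\eps$.
\end{definition}

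Property (b) says that scales far below the range of dependence are negligible. For partial sums this comes from the linear interpolation.

\begin{theorem}[Exactness]\label{thm:exact}
Let $(W_n)$ be approximable with $\tau<\infty$, and let its finite dimensional distributions converge to those of $W$. Put $\tau_0=\operatorname{ess\,inf}|W|_\rho$.
\begin{itemize}
\item[(i)] Every small-scale limit $M$ is independent of $W$.
\item[(ii)] For every $t<\tau$ there is a small-scale limit with $P(M>t)>0$.
\item[(iii)] If $\tau\le\tau_0$, then $|W_n|_\rho\wconv|W|_\rho$. Otherwise,
\[
\limsup_{n\to\infty}P(|W_n|_\rho>t)>P(|W|_\rho>t)\qquad\text{for every }t\in(\tau_0,\tau).
\]
\end{itemize}
Hence, for $c\ge\tau_0$, we have $|W_n|_\rho\wconv_c|W|_\rho$ if and only if $c\ge\tau$.
\end{theorem}

\begin{remark}
Some restriction on the dependence is unavoidable. Let $W_n(u)=\rho_2(1/n)\sin(2\pi nu)$ with probability $n^{-1/2}$, and $W_n=0$ otherwise. Then $|W_n|_{\rho_2}\to0$ in probability. But $\nu_n(t,h)$ is at least of order $\sqrt n$ for small $t$, so $\tau>0$.
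\end{remark}

For iid sums, even the finiteness of $\tau$ need not be assumed. Let
\[
s^2=\sup_{\lambda\ne0}\frac{2\log\E e^{\lambda\eta_1}}{\lambda^2}\in[\Var(\eta_1),\infty]
\]
be the optimal sub-Gaussian variance proxy.

\begin{theorem}[iid noise]\label{thm:iid}
Let the $\eta_i$ be iid and centered, with variance $\sigma^2\in(0,\infty)$.
\begin{itemize}
\item[(i)] For every modulus with \eqref{R}, the conclusions of Theorems~\ref{thm:suff} and~\ref{thm:exact} hold for $W_n=S_n$ and $W=\sigma B$, whether or not $\tau$ is finite.
\item[(ii)] For $\rho=\rho_2$ we have $\tau=\sqrt2\,s$ and $\tau_0=\sqrt2\,\sigma$, and along the full sequence
\[
(S_n,|S_n|_{\rho_2})\wconv\big(\sigma B,\ \sigma|B|_{\rho_2}\vee\sqrt2\,s\big).
\]
\end{itemize}
In particular, $|S_n|_{\rho_2}\wconv\sigma|B|_{\rho_2}$ if and only if $s=\sigma$, and $|S_n|_{\rho_2}\to\infty$ in probability if and only if $s=\infty$.
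\end{theorem}

\begin{remark}
The constant $s$ is the two-sided version of the constant in the law of \citet{Shao}. The bound $\tau\le\sqrt2s$ is what the proof of \citet[Cor.~2.6]{KM} gives, if their moment condition is read as $\E e^{\lambda\eta_1}\le e^{C^2\lambda^2/4}$. For sub-Gaussian noise, part (ii) could be obtained by combining these two results. They give no information on part (i), or on the converse statements for dependent data below.
\end{remark}

We turn to centered arrays $\eta_{i,n}=G_{i,n}(\epsilon_i,\epsilon_{i-1},\dots)$ driven by iid seeds $\epsilon_i$. Let $\eta_{i,n}^{*j}$ be obtained by replacing $\epsilon_{i-j}$ with an independent copy. The physical dependence measure of \citet{Wu}, in the sub-Gaussian form used by \citet{KM}, is $\delta(j)=\sup_{i,n}\|\eta_{i,n}-\eta^{*j}_{i,n}\|_{\psi_2}$. We assume
\begin{equation}
\Delta=\sum_{j\ge0}\sqrt{j+1}\,\delta(j)<\infty.\tag{D}\label{D}
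\end{equation}

\begin{corollary}[Nonstationary time series]\label{cor:ts}
Let $\rho=\rho_2$. Under \eqref{D}, the sequence $(S_n)$ is approximable and $\tau\le K\Delta$. Hence Theorem~\ref{thm:exact} applies whenever the finite dimensional distributions of $S_n$ converge.
\end{corollary}

This includes the locally stationary arrays of \citet[Cor.~2.10]{KM}, which have $\delta(j)=O(j^{-\beta})$ with $\beta>3/2$. Summability of $\delta(j)$ already suffices for Donsker's Theorem, so one may ask whether the factor $\sqrt{j+1}$ in \eqref{D} is needed. It is, and the exponent $3/2$ is sharp.

\begin{proposition}\label{prop:dep}
Let $d_1\ge d_2\ge\dots\ge0$ satisfy $\sum_jd_j<\infty$ and $\sum_j\sqrt j\,d_j=\infty$. There is a centered stationary series with $\delta(j)\le Kd_{j\vee1}$ for all $j\ge0$, such that $|S_n|_{\rho_2}\to\infty$ in probability.
\end{proposition}

For stationary series $\eta_i=G(\epsilon_i,\epsilon_{i-1},\dots)$ the description becomes explicit. Under \eqref{D} we have $S_n\wconv\sigma_\infty B$ in $C[0,1]$, where $\sigma_\infty^2$ is the long-run variance \citep{Wu}. Define
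\[
Q(y)=\sup_{\ell\ge1}P\big(|Z_\ell|>y\sqrt\ell\big),\qquad\gamma(x)=\inf\big\{t>0:Q(tx)\le e^{-x^2}\big\},
\]
and let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\gamma(x)$ as $x\to\infty$.

\begin{theorem}[Stationary time series]\label{thm:stat}
Let $\rho=\rho_2$, and let the series be centered and stationary with \eqref{D}. Then $\sqrt2\sigma_\infty\le\gamma_-\le\gamma_+<\infty$, and the following hold.
\begin{itemize}
\item[(i)] $\tau=\gamma_+=\inf\{c>0:\ \sup_\ell\E\exp(Z_\ell^2/(c^2\ell))<\infty\}$.
\item[(ii)] Every small-scale limit satisfies $\gamma_-\le M\le\gamma_+$. Both constants $\gamma_-$ and $\gamma_+$ occur as small-scale limits.
\item[(iii)] $|S_n|_{\rho_2}$ converges in distribution if and only if $\gamma_-=\gamma_+$. The limit is then $\sigma_\infty|B|_{\rho_2}\vee\tau$.
\end{itemize}
\end{theorem}

Both cases in (iii) occur.

\begin{proposition}\label{prop:ex}
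In the setting of Theorem~\ref{thm:stat}:
\begin{itemize}
\item[(i)] If $\E e^{c\eta_1^2}<\infty$ for all $c$, in particular for bounded noise, then $\gamma_-=\gamma_+$.
\item[(ii)] If the series is Gaussian, then $\gamma_-^2=\gamma_+^2=2\sup_\ell\Var(Z_\ell)/\ell$.
\item[(iii)] There is a $1$-dependent series for which $|S_n|_{\rho_2}$ has no limit in distribution.
\end{itemize}
\end{proposition}

\section{Statistical applications}\label{sec:stat}

\subsection{Size of the multiscale test}

Let $q_\alpha$ be the $(1-\alpha)$-quantile of $|B|_{\rho_2}$. The test of \citet{KM} rejects if $T_n^*>\widehat\sigma_nq_\alpha$. They show that it keeps its level for small $\alpha$. On the other side of the threshold it fails completely.

\begin{corollary}\label{cor:size}
Let $\theta_n=0$. Suppose that the noise is as in Theorem~\ref{thm:iid}, with $\sigma_\infty=\sigma$, or as in Theorem~\ref{thm:stat}, with $\gamma_-=\gamma_+$ and $\sigma_\infty>0$. If $\widehat\sigma_n\to\sigma_\infty$ in probability, then
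\[
P(T_n^*>\widehat\sigma_nq_\alpha)\longrightarrow\begin{cases}\alpha,&q_\alpha>\tau/\sigma_\infty,\\1,&q_\alpha<\tau/\sigma_\infty.\end{cases}
\]
\end{corollary}

The simulations of \citet[Table~1]{KM} give $q_{0.05}\approx2.60$. For iid noise with law $\frac14\mathcal N(0,4)+\frac34\delta_0$, we have $\tau/\sigma_\infty=\sqrt8\approx2.83$. For the Gaussian moving average $\eta_i=g_i-g_{i-1}/2$, Proposition~\ref{prop:ex} gives $\tau/\sigma_\infty=\sqrt{10}\approx3.16$. Both values exceed the tabulated quantile. We do not treat the boundary case $q_\alpha=\tau/\sigma_\infty$, which depends on second order terms.

\subsection{Signal discovery at every level}

For iid noise the defect can be repaired by giving the short intervals their own critical value. Let $D_i=Y_i-Y_{i-1}$, and obtain $D_i^\circ$ by setting the two differences of largest absolute value to zero. Define
\[
\widehat\sigma_n^2=\frac1{2n}\sum_{i=2}^n(D_i^\circ)^2,\qquad\widehat s_n^{\,2}=\sup_{\lambda>0}\frac2{\lambda^2}\log\Big(\frac1{n-1}\sum_{i=2}^n\cosh(\lambda D_i^\circ)\Big).
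\]
The second estimator is a variant of the difference-based empirical Orlicz norm of \citet{Mies25}; see \citet{LXX} for estimation of $s$ itself. With $h_n=(\log n)^2/n$, reject the null hypothesis if
\begin{equation}\label{eq:test}
\sup_{|J|>h_n}\frac{|S_n^Y(J)|}{\rho_2(|J|)}>\widehat\sigma_nq_\alpha\qquad\text{or}\qquad|S_n^Y|_{\rho_2,h_n}>\tfrac32\,\widehat s_n.
\end{equation}

\begin{theorem}\label{thm:test}
Let the noise be iid and centered with $0<\sigma\le s<\infty$, and let $\alpha\in(0,1)$ be arbitrary. The rejection probability of \eqref{eq:test} tends to $\alpha$ if $\theta_n=0$. It tends to one if $\theta_n^2l_n/\log(en/l_n)\to\infty$.
\end{theorem}

Thus the optimal detection rate is kept on all scales, and the level is no longer restricted by the unknown tails. The statement is for a fixed noise distribution; we do not claim uniformity over distributions.

\appendix
\section{Proofs}

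Throughout the proofs we use the constant
\[
\tau^*=\tau^*(W_\cdot)=\inf\Big\{t>0:\ \lim_{h\to0}\limsup_{n\to\infty}P(|W_n|_{\rho,h}>t)=0\Big\}.
\]
By the union bound, $\tau$ and $\tau^*$ are subadditive functions of the sequence $(W_n)$. Both are unchanged by a change of sign. We also need the following facts on Brownian motion.

\begin{lemma}\label{lem:BM}
The law of $|B|_{\rho_2}$ has no atoms, and $\operatorname{ess\,inf}|B|_{\rho_2}=\sqrt2$.
\end{lemma}
\begin{proof}
By Lévy's theorem, $|B|_{\rho_2,h}\downarrow\sqrt2$ almost surely as $h\downarrow0$. Let $t>\sqrt2$ and choose $h$ with $P(|B|_{\rho_2,h}\le t)>0$. Choose $N\ge1/h$ and $\eps>0$ with $2\eps+2t\rho_2(1/N)\le t\rho_2(h)$. If $|B|_{\rho_2,h}\le t$ and $|B(i/N)|\le\eps$ for all $i\le N$, then $|B|_{\rho_2}\le t$. For centered jointly Gaussian variables, \citet{Sidak} shows that $\{|X_1|\le c_1\}$ and $\bigcap_{i\ge2}\{|X_i|\le c_i\}$ are nonnegatively correlated. Applying this $N$ times gives $P(|B|_{\rho_2}\le t)>0$.

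The supremum of a bounded Gaussian process can have an atom only at the left end of its support \citep{Tsirelson}. By \citet{CES}, if $\psi$ is continuous and increasing with $\int^\infty\psi^3e^{-\psi^2/2}dx=\infty$, then almost surely some $J$ has $|B(J)|>\sqrt{|J|}\,\psi(1/|J|)$. The choice $\psi^2(x)=2\log(ex)$ excludes an atom at $\sqrt2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:suff}}

The first lemma is deterministic. Its averaging over chains is in the spirit of \citet{GRR}.

\begin{lemma}\label{lem:chain}
For $\eps>0$ let $\theta\in(0,1/8]$ satisfy $2K_0\sum_{k\ge1}(2\theta^k)^p\le\eps$. If $f$ is continuous and $|f(I)|>(1+\eps)t\rho(|I|)$, then the set $\mathcal E=\{J\subset I:|f(J)|>t\rho(|J|)\}$ has measure $\mu(\mathcal E)\ge\theta^2$.
\end{lemma}
\begin{proof}
Let $I=[u,v]$ and $r=v-u$. For $k\ge1$, choose independent uniform points
\[
U_k\in[u+\theta^kr,\,u+2\theta^kr],\qquad U_k'\in[v-2\theta^kr,\,v-\theta^kr].
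\]
Consider the random intervals $[U_1,U_1']$, $[U_{k+1},U_k]$ and $[U_k',U_{k+1}']$. Their laws have pairwise disjoint supports. With respect to $\mu$, the first has density at most $(\theta r)^{-2}r^2=\theta^{-2}$. The others have density at most $\theta^{-2k-1}r^{-2}(2\theta^kr)^2=4/\theta\le\theta^{-2}$. So the probability that one of them belongs to $\mathcal E$ is at most $\theta^{-2}\mu(\mathcal E)$. If $\mu(\mathcal E)<\theta^2$, some realization avoids $\mathcal E$. Continuity and \eqref{R} then give the contradiction
\[
|f(I)|\le t\rho(r)+2t\sum_{k\ge1}\rho(2\theta^kr)\le(1+\eps)t\rho(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $W_n\wconv W$ in $C[0,1]$. Every subsequence has a further subsequence with a small-scale limit $M$, and \eqref{eq:limit} holds along it. Every small-scale limit satisfies $M\le\tau^*$. For each $t<\tau^*$, some small-scale limit has $P(M>t)>0$.
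\end{lemma}
\begin{proof}
The subsequences exist because $[0,\infty]^\N$ is compact. The functional $F_k(f)=\sup_{|J|\ge1/k}|f(J)|/\rho(|J|)$ is continuous on $C[0,1]$, and $|W_n|_\rho=F_k(W_n)\vee|W_n|_{\rho,1/k}$. Hence $M_1=F_k(W)\vee M_k$ for all $k$. Letting $k\to\infty$ gives \eqref{eq:limit}.

By the Portmanteau theorem, $P(M>t)\le P(M_k>t)\le\limsup_nP(|W_n|_{\rho,1/k}>t)$ for all $k$, so $M\le\tau^*$. If $t<t'<\tau^*$, there are $\beta>0$ and $n_k\uparrow\infty$ with $P(|W_{n_k}|_{\rho,1/k}>t')\ge\beta$. Along a convergent subsequence of $(n_k)$ we get $P(M_j\ge t')\ge\beta$ for all $j$. Thus $P(M\ge t')\ge\beta$.
\end{proof}

Lemma~\ref{lem:chain}, Markov's inequality and Fubini's theorem give \eqref{eq:max} with $c_\eps=\theta^{-2}$. In particular, $\tau^*\le\tau$. Since $w(W_n,h)\le\rho(h)|W_n|_{\rho,h}$, finiteness of $\tau$ implies asymptotic equicontinuity. Hence $W_n\wconv W$ in $C[0,1]$, and Lemma~\ref{lem:sub} completes the proof. \qed

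\subsection*{Proof of Theorem \ref{thm:exact}}

The key step is to reverse \eqref{eq:max}. The difficulty is that exceedances may cluster, also across scales. We show that a fixed fraction of the intensity comes from exceedances that are isolated in a suitable sense, and that these fill a set of bounded measure.

\begin{lemma}\label{lem:converse}
If $(V_n)$ has finite range and $\tau(V_\cdot)<\infty$, then $\tau(V_\cdot)=\tau^*(V_\cdot)$.
\end{lemma}
\begin{proof}
Fix $t>\tau^*$, $\eps>0$ and $T>\tau\vee t$. Put $t'=t+2\eps$ and $\pi_n(h)=P(|V_n|_{\rho,h}>t)$. Choose $a>0$ with $\nu_n(t',ar_n)\to0$. Let $b=1+2/a$, and choose $A\ge b$ with $TK_0(b/A)^p\le\eps$. We take $h$ so small, and then $n$ so large, that $bh\le1$ and $\pi_n(bh)\le1/2$.

For $J=[u,v]$ with $ar_n<|J|\le h$, let $J^+=[u-r_n,v+r_n]$. Then $|J^+|\le b|J|$. Let $\mathcal J$ be the set of these $J$ for which $J^+\subset[0,1]$. The remaining $J$ have measure at most $2r_n\int_{ar_n}^\infty r^{-2}dr=2/a$. So they contribute at most $2\pi_n(h)/a$ to $\nu_n(t',h)$. For $J\in\mathcal J$ define
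\[
E_J=\{|V_n(J)|>t'\rho(|J|)\},\qquad G_J=\{|V_n(J^+)|\le T\rho(|J^+|)\}.
\]
The map $J\mapsto J^+$ is a translation of the pair $(u,v)$, so
\begin{equation}\label{eq:G}
\int_{\mathcal J}P(G_J^c)\,\mu(dJ)\le b^2\nu_n(T,bh).
\end{equation}

Let $\mathcal F_J$ consist of the intervals $I$ with $|I|\le h$ that either are disjoint from $J^+$, or contain $J^+$ and satisfy $|I|\ge A|J|$. Set $V_n^J(I)=V_n(I)$ in the first case and $V_n^J(I)=V_n(I)-V_n(J^+)$ in the second. On $G_J$, condition \eqref{R} and the choice of $A$ give
\begin{equation}\label{eq:remove}
|V_n^J(I)-V_n(I)|\le\eps\rho(|I|),\qquad I\in\mathcal F_J.
\end{equation}
The event
\[
H_J=\big\{|V_n^J(I)|\le(t+\eps)\rho(|I|)\text{ for all }I\in\mathcal F_J\big\}
\]
involves only increments at distance at least $r_n$ from $J$. It is therefore independent of $E_J$. On $\{|V_n|_{\rho,bh}\le t\}$ the event $G_J$ occurs, and by \eqref{eq:remove} so does $H_J$. Hence $P(H_J)\ge1/2$, and
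\begin{equation}\label{eq:iso}
P(E_J\cap G_J\cap H_J)\ge\tfrac12P(E_J)-P(G_J^c).
\end{equation}

Let $\mathcal T$ be the random set of those $J\in\mathcal J$ for which $E_J\cap G_J\cap H_J$ occurs. It is empty unless $|V_n|_{\rho,h}>t$. If it is not empty, pick $J\in\mathcal T$ such that all members of $\mathcal T$ have length at least $|J|/2$. By \eqref{eq:remove}, every $I\in\mathcal F_J$ has $|V_n(I)|\le t'\rho(|I|)$, so $\mathcal T\cap\mathcal F_J=\emptyset$. Thus each $I\in\mathcal T$ either has an endpoint in $J^+$, or contains $J^+$ and is shorter than $A|J|$. In both cases $I$ has an endpoint in a fixed interval of length $(b+2A)|J|\le3A|J|$. Therefore
\[
\mu(\mathcal T)\le2\cdot3A|J|\int_{|J|/2}^\infty r^{-2}dr=12A,
\]
and so $\E\mu(\mathcal T)\le12A\pi_n(h)$. Integrating \eqref{eq:iso} and using \eqref{eq:G}, we obtain
\[
\nu_n(t',h)\le\nu_n(t',ar_n)+(24A+2/a)\,\pi_n(h)+2b^2\nu_n(T,bh).
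\]
The right-hand side vanishes as $n\to\infty$ and then $h\to0$. Hence $\tau\le t+2\eps$, and so $\tau\le\tau^*$.
\end{proof}

The next lemma is an analogue of the asymptotic independence of sums and maxima \citep{CT}. For complex variables we write $\Cov(X,X')=\E XX'-\E X\,\E X'$.

\begin{lemma}\label{lem:indep}
Let $V_n(0)=0$, and let $(V_n)$ be asymptotically equicontinuous with property (a) of Definition~\ref{def:range}. For every functional $\LL(f)=\sum_{j=1}^d\lambda_jf(u_j)$,
\[
\lim_{h\to0}\limsup_{n\to\infty}\,\sup_{t\ge0}\big|\Cov\big(e^{\ii\LL(V_n)},\one\{|V_n|_{\rho,h}\le t\}\big)\big|=0.
\]
\end{lemma}
\begin{proof}
Let $c=\sum_j|\lambda_j|$ and $\eps\in(0,1/2)$. Choose an integer $N\ge1/\eps$ such that $P(c\,w(V_n,1/N)>\eps)\le\eps$ for large $n$. Take $h$ and $r_n$ smaller than $1/(2N^2)$. Fix $t$ and let $A=\{|V_n|_{\rho,h}\le t\}$. If $P(A)<\eps$, the covariance is at most $2\eps$ in absolute value. So assume $P(A)\ge\eps$.

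For $g\in\{0,\dots,N-1\}$, remove from $[0,1]$ the open gaps of length $r_n$ centered at the points $k/N+g/N^2$, $k\in\mathbb Z$. This leaves blocks of length at most $1/N$. Let $A^{(g)}\supset A$ be the event that $|V_n(J)|\le t\rho(|J|)$ for all $J$ that lie in a block and have $|J|\le h$. An interval of length at most $h$ meets the gaps of at most one $g$. So the events $A^{(g)}\setminus A$ are disjoint, and we can fix $g$ with $P(A^{(g)}\setminus A)\le\eps$.

Denote the blocks of this $g$ by $I_k$. Write $A^{(g)}=\bigcap_kA_k$, where $A_k$ is the part of the condition that concerns $I_k$. Put $X_k=\sum_j\lambda_jV_n(I_k\cap[0,u_j])$. The pairs $(X_k,\one_{A_k})$ are independent, and $|X_k|\le c\,w(V_n,1/N)$. Hence
\[
\sum_kP(A_k^c)\le\log(1/\eps),\qquad\sum_kP(|X_k|>\eps)\le-\log(1-\eps)\le2\eps.
\]
The covariance of $\exp(\ii\sum_kX_k)$ and $\one_{A^{(g)}}$ is a difference of two products whose factors have modulus at most one. Its modulus is therefore at most
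\[
\sum_k\big|\Cov(e^{\ii X_k}-1,\one_{A_k^c})\big|\le\sum_k\big[2\eps P(A_k^c)+4P(|X_k|>\eps)\big]\le2\eps\log(1/\eps)+8\eps.
\]
Replacing $A^{(g)}$ by $A$ costs at most $2\eps$. Finally, $|\LL(V_n)-\sum_kX_k|\le(N+1)c\,w(V_n,r_n)$, which tends to zero in probability.
\end{proof}

Now write $W_n=V_n+R_n$ as in Definition~\ref{def:range}. Then $\tau(V_\cdot)\le\tau+\eps<\infty$, so $(V_n)$ is asymptotically equicontinuous.

(i) For $\lambda>0$ we have $e^{-\lambda x}=\int_0^\infty\lambda e^{-\lambda t}\one\{x\le t\}dt$. So Lemma~\ref{lem:indep} also holds with $\exp(-\lambda|V_n|_{\rho,h})$ in place of the indicator. Replacing $V_n$ by $W_n$ changes that covariance by at most
\[
2\,\E|\LL(R_n)|+2\,\E\min(1,\lambda|R_n|_{\rho,h}).
\]
As $n\to\infty$ and then $h\to0$, this is at most $2(\sum_j|\lambda_j|+\lambda)\eps$. Since $\eps$ is arbitrary, $\Cov(e^{\ii\LL(W)},e^{-\lambda M})=0$ for all $\LL$ and all $\lambda>0$. The uniqueness theorems for Laplace and Fourier transforms give independence.

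(ii) By subadditivity and Lemma~\ref{lem:converse},
\[
\tau(W_\cdot)\le\tau(V_\cdot)+\eps=\tau^*(V_\cdot)+\eps\le\tau^*(W_\cdot)+2\eps.
\]
Thus $\tau=\tau^*$, and Lemma~\ref{lem:sub} applies.

(iii) If $\tau\le\tau_0$, then $|W|_\rho\vee M=|W|_\rho$ in \eqref{eq:limit}. If $\tau_0<t<\tau$, take the subsequence provided by (ii). Along it, the Portmanteau theorem and (i) give
\[
\limsup_nP(|W_n|_\rho\le t)\le P(|W|_\rho\le t)\,P(M\le t)<P(|W|_\rho\le t).
\]
For the last assertion of the theorem, if $\tau_0\le c<\tau$, apply this at a continuity point $t\in(c,\tau)$ of the law of $|W|_\rho$. \qed

\subsection*{Proof of Theorem \ref{thm:iid}}

(i) Donsker's Theorem gives $S_n\wconv\sigma B$, and property (a) holds with $r_n=2/n$. So Lemmas~\ref{lem:sub} and~\ref{lem:indep} apply, and the preceding proof carries over once we know that $\tau=\tau^*$. This is clear if $\tau^*=\infty$. Otherwise fix $t>\tau^*$. By Lemma~\ref{lem:converse}, it suffices to verify property (b) and $\tau<\infty$.

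Let $b_n=\sqrt n\rho(1/n)$. For $n\ge1/h$ we have $\max_{i\le n}|\eta_i|/b_n\le|S_n|_{\rho,h}$. Hence $P(\max_{i\le n}|\eta_i|>tb_n)\to0$, and so
\[
\eps_n:=\sup_{N\ge n}NP(|\eta_1|>tb_N)\to0.
\]

First let $|J|=r=z/n$ with $z\le1$, and put $N=\lceil n/z^2\rceil$. By \eqref{R}, we have $b_N\le\sqrt2K_0z^p\sqrt n\rho(r)/z$. The interval $J$ meets at most two cells. So for $t'\ge\sqrt2K_0z^pt$,
\[
P\big(|S_n(J)|>t'\rho(r)\big)\le2P\big(|\eta_1|>t'\sqrt n\rho(r)/z\big)\le2\eps_n/N\le2\eps_nnr^2.
\]
Thus $\nu_n(t',a/n)\le2a\eps_n$ whenever $a\le1$ and $t'\ge\sqrt2K_0a^pt$. This proves (b), and also $\nu_n(\sqrt2K_0t,1/n)\to0$.

Next let $1/n<r=|J|\le h$, where $h$ is so small that $P(|S_n|_{\rho,h}>t)\le1/2$ for large $n$. Put $\ell=\lfloor nr\rfloor$, $y=t\sqrt n\rho(\ell/n)$ and $Z_\ell^*=\max_{k\le\ell}|Z_k|$. Considering $\lfloor n/\ell\rfloor$ disjoint blocks gives $P(Z_\ell^*\le y)^{\lfloor n/\ell\rfloor}\ge1/2$, and hence $P(Z_\ell^*>y)\le2\ell/n$. Stopping the walk when it first exceeds $y$ in absolute value gives the inequality of \citet{HJ} in the form
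\[
P\big(Z_\ell^*>(2+K_0)y\big)\le P(Z_\ell^*>y)^2+\ell P(|\eta_1|>K_0y).
\]
By \eqref{R} and monotonicity of $\rho$, we have $K_0y\ge t\ell^pb_n\ge tb_{n\lfloor\ell^{2p}\rfloor}$. So the last term is at most $2\eps_n\ell^{1-2p}/n$. The interval $J$ is covered by three blocks of $\ell$ cells, and therefore
\[
P\big(|S_n(J)|>6(2+K_0)t\rho(r)\big)\le12r^2+6\eps_nr(nr/2)^{-2p}.
\]
The integral of this bound against $r^{-2}dr$ over $(1/n,h]$ is at most $12h+O(\eps_n)$. Hence $\tau\le6(2+K_0)t<\infty$.

(ii) We have $\E e^{\lambda S_n(J)}\le e^{\lambda^2s^2|J|/2}$. So for $s<\infty$, Chernoff's bound gives \eqref{T} with $C=\sqrt2s$. Thus $M\le\tau\le\sqrt2s$.

For the lower bound we use the Erdős--Rényi argument. Let $\Lambda(\lambda)=\log\E e^{\lambda\eta_1}$, let $\Lambda^*$ be its Legendre transform, and let $0<t<\sqrt2s$. If $\Lambda^*(x)\ge x^2/t^2$ held for all $x$, convex duality would give $\Lambda(\lambda)\le t^2\lambda^2/4$, contrary to $t<\sqrt2s$. So there is $x\ne0$ with $\beta:=t^2\Lambda^*(x)/x^2<1$. Cramér's theorem, which requires no moment assumption \citep[Cor.~2.2.19]{DZ}, yields
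\[
P(|Z_\ell|\ge\ell|x|)\ge\exp(-\ell\Lambda^*(x)-o(\ell)).
\]
Take $\ell=\lceil t^2x^{-2}\log(en)\rceil$. Then this probability is at least $n^{-\beta-o(1)}$, and $\ell|x|\ge t\sqrt{\ell\log(en)}$. With probability tending to one, one of $\lfloor n/\ell\rfloor$ disjoint blocks has such a sum. Hence every small-scale limit satisfies $M\ge t$, and so $M=\tau=\sqrt2s$. The remaining claims follow from Lemmas~\ref{lem:BM} and~\ref{lem:sub}. \qed

\subsection*{Proof of Corollary \ref{cor:ts}}

We suppress the index $n$ of the array. Let $\eta_i^{(m)}=\E(\eta_i\,|\,\epsilon_i,\dots,\epsilon_{i-m})$, with $\eta_i^{(-1)}=0$, and put $e_{i,j}=\eta_i^{(j)}-\eta_i^{(j-1)}$. We need the concentration inequality of \citet[Thm.~2.8]{KM} for the individual terms $e_{i,j}$, including $j=0$, so we repeat the short argument.

Since $e_{i,j}=\E(\eta_i-\eta_i^{*j}\,|\,\epsilon_i,\dots,\epsilon_{i-j})$, Jensen's inequality gives $\|e_{i,j}\|_{\psi_2}\le\delta(j)$. For fixed $j$, the $e_{i,j}$ are centered, and they are independent as $i$ ranges over a residue class modulo $j+1$. Independent centered variables satisfy $\|\sum X_i\|_{\psi_2}\le K(\sum\|X_i\|^2_{\psi_2})^{1/2}$ \citep[Prop.~2.6.1]{Vershynin}. Summing over the classes with the Cauchy--Schwarz inequality, we get for all real weights $w_i$
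\begin{equation}\label{eq:conc}
\Big\|\sum_iw_ie_{i,j}\Big\|_{\psi_2}\le K\sqrt{j+1}\,\delta(j)\Big(\sum_iw_i^2\Big)^{1/2}.
\end{equation}

An increment over $J$ has weights with $\sum_iw_i^2\le n|J|\min(1,n|J|)$. Summing \eqref{eq:conc} over $j$ gives
\begin{equation}\label{eq:tail}
P\big(|S_n(J)|>t\rho_2(|J|)\big)\le2|J|^{t^2/(K^2\Delta^2\min(1,n|J|))}.
\end{equation}
So $\tau\le K\Delta$. Moreover, for each $t>0$ and all small $a$, the exponent is at least $2$ when $|J|\le a/n$. Hence
\begin{equation}\label{eq:tiny}
\nu_n(t,a/n)\le2a/n.
\end{equation}

Let $V_n$ be the polygonal line built from $\eta_i^{(m)}=\sum_{j\le m}e_{i,j}$. It has property (a) with $r_n=(m+2)/n$. It also obeys \eqref{eq:tail} and \eqref{eq:tiny}, which gives property (b). The remainder $R_n=S_n-V_n$ obeys the same bounds with $\Delta_m=\sum_{j>m}\sqrt{j+1}\,\delta(j)$ in place of $\Delta$. Thus $\tau(R_\cdot)\le K\Delta_m$ and $\E|R_n(u)|\le K\Delta_m$. Since $\Delta_m\to0$, the proof is complete. \qed

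\subsection*{Proof of Proposition \ref{prop:dep}}

Let $\xi_i$ be iid random signs. For $k\ge0$ put
\[
\bar\xi_{i,k}=2^{-k}\sum_{0\le j<2^k}\xi_{i-j},\qquad c_k=2^{3k/2}(d_{2^k}-d_{2^{k+1}}),\qquad\eta_i=\sum_{k\ge0}c_k\big(\bar\xi_{i,k}^{\,2}-2^{-k}\big).
\]
We have $\|\bar\xi_{i,k}^{\,2}\|_{\psi_2}\le\|\bar\xi_{i,k}\|_{\psi_2}\le K2^{-k/2}$ and $\sum_kc_k2^{-k/2}\le\sum_k2^kd_{2^k}<\infty$. So the series converges, and $\eta_i$ is centered.

Resampling $\xi_{i-j}$ affects only the terms with $2^k>j$. It changes $\bar\xi_{i,k}$ by at most $2^{1-k}$, so it changes $\bar\xi_{i,k}^{\,2}$ by at most $4K2^{-3k/2}$ in $\psi_2$-norm. The resulting sum telescopes, and $\delta(j)\le4Kd_{j\vee1}$.

Exchanging the order of summation gives $\sum_k2^{3k/2}d_{2^k}\le2\sum_kc_k$. The left-hand side diverges because $\sum_j\sqrt jd_j=\infty$. Hence $\sum_kc_k=\infty$. Let $\ell=\lfloor\frac14\log_2n\rfloor$. With probability tending to one, $\xi_1,\dots,\xi_n$ contains a run of $2\ell$ ones. On the second half of this run,
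\[
\eta_i\ge A_\ell:=\sum_{2^k\le\ell}c_k-\sum_{k\ge0}c_k2^{-k},
\]
and $A_\ell\to\infty$. Therefore $|S_n|_{\rho_2}\ge A_\ell\sqrt{\ell/\log(en)}\to\infty$. \qed

\subsection*{Proof of Theorem \ref{thm:stat}}

By \eqref{eq:conc}, $\gamma_+\le K\Delta$. By the central limit theorem, $Q(y)\ge P(\sigma_\infty|B(1)|>y)$, and so $\gamma_-\ge\sqrt2\sigma_\infty$. If $c>c'>\gamma_+$, then $Q(y)\le e^{-y^2/c'^2}$ for large $y$, and the exponential moments in (i) are bounded. Conversely, if they are bounded for some $c$, then Markov's inequality gives $\gamma_+\le c$. This proves the second equality in (i).

Let $\gamma_\infty$ be the infimum of all $t>0$ for which there is $L$ such that
\begin{equation}\label{eq:ginf}
P\big(|Z_\ell|>tx\sqrt\ell\big)\le e^{-x^2}\qquad\text{for all }\ell\ge L,\ x\ge L.
\end{equation}
Write $Z_\ell^{(m)}$ for the partial sums of $\eta_i^{(m)}$. By \eqref{eq:conc}, for each $\eps>0$ there is $m$ with
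\begin{equation}\label{eq:approx}
P\big(|Z_\ell-Z_\ell^{(m)}|>\eps y\sqrt\ell\big)\le2e^{-4y^2}\qquad\text{for all }\ell\ge1,\ y>0.
\end{equation}

\emph{Step 1. If $0<t<\gamma_\infty$, then for all large $y$ there is $\ell=O(y^2)$ with $P(|Z_\ell|>ty\sqrt\ell)>e^{-y^2}$. In particular, $\gamma_\infty\le\gamma_-$.}

Choose $t_1\in(t,\gamma_\infty)$ and $\eps\in(0,1)$ with $(t_1-\eps)(1-\eps)-2\eps\ge t$, and take $m$ as in \eqref{eq:approx}. There are $\ell_0$ and $x$, both as large as we wish, with $P(|Z_{\ell_0}|>t_1x\sqrt{\ell_0})>e^{-x^2}$. By \eqref{eq:approx}, after changing the sign of the series if necessary,
\[
P\big(Z_{\ell_0}^{(m)}>(t_1-\eps)x\sqrt{\ell_0}\big)\ge e^{-x^2-2}.
\]
Put $k=\lfloor(1-\eps)y^2/(x^2+2)\rfloor$ and $\ell=k(\ell_0+m)$. Split $\{1,\dots,\ell\}$ into $k$ blocks of length $\ell_0$, each followed by a gap of length $m$. The block sums of $\eta^{(m)}$ are independent. So with probability at least $e^{-(1-\eps)y^2}$, their total exceeds $(t_1-\eps)kx\sqrt{\ell_0}$.

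If $\ell_0$ and $x$ were chosen large enough, then $kx\sqrt{\ell_0}\ge(1-\eps)y\sqrt\ell$ for all large $y$. Also, by \eqref{eq:conc}, the sum of $\eta^{(m)}$ over the gaps has $\psi_2$-norm at most $K\Delta\sqrt{km}\le\eps\sqrt\ell/2$. It therefore exceeds $\eps y\sqrt\ell$ in absolute value with probability at most $2e^{-4y^2}$. Using \eqref{eq:approx} once more, we get for large $y$
\[
P\big(Z_\ell>ty\sqrt\ell\big)\ge e^{-(1-\eps)y^2}-4e^{-4y^2}>e^{-y^2}.
\]

\emph{Step 2. Suppose that $x_n^2\sim\log n$ and $x_n^2+x_n\le\log n$ along a subsequence. Then its small-scale limits satisfy $M\ge\liminf\gamma(x_n)$.}

Let $0<t<\liminf\gamma(x_n)$ with $t\ne\gamma_\infty$. For large $n$ there is $\ell_n$ with $P(|Z_{\ell_n}|>tx_n\sqrt{\ell_n})>e^{-x_n^2}$. We may take $\ell_n=O(\log n)$. Indeed, if $t<\gamma_\infty$ this is Step~1, and if $t>\gamma_\infty$ then \eqref{eq:ginf} forces $\ell_n<L$.

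Given $\eps$, take $m$ as in \eqref{eq:approx}, and consider $N_n=\lfloor n/(\ell_n+m)\rfloor$ windows of length $\ell_n$ separated by gaps of length $m$. Their sums of $\eta^{(m)}$ are independent. Each exceeds $(t-\eps)x_n\sqrt{\ell_n}$ in absolute value with probability at least $e^{-x_n^2}/2$. We have $N_ne^{-x_n^2}\to\infty$ and $ne^{-4x_n^2}\to0$. So, with probability tending to one, some window sum of $\eta$ exceeds $(t-2\eps)x_n\sqrt{\ell_n}$ in absolute value. Since $\log(en/\ell_n)\sim x_n^2$, it follows that $M\ge t-2\eps$.

\emph{Step 3. Suppose that $x_n^2\sim\log n$ and $x_n^2-x_n\ge\log n$ along a subsequence. Then the exceedance threshold of this subsequence is at most $\limsup\gamma(x_n)$.}

Let $t>t_1>\limsup\gamma(x_n)$. By Step~1, $t_1>\gamma_\infty$, so \eqref{eq:ginf} holds for $t_1$ and some $L$. For $J=[u,v]$,
\[
\sqrt n\,S_n(J)=\int_0^1\big(Z_{\lfloor nv+z\rfloor}-Z_{\lfloor nu+z\rfloor}\big)\,dz.
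\]
The integrand runs through the sums over at most three windows. Their lengths differ from $n|J|$ by less than one, and their average length is $n|J|$. By concavity of the square root, $|S_n(J)|>y\sqrt{|J|}$ implies that one of these windows, of length $\ell$ say, has a sum exceeding $y\sqrt\ell$ in absolute value.

We split $\nu_n(t,h)$ into three parts. If $(L+1)/n\le|J|\le h$ and $h$ is small, then \eqref{eq:ginf} bounds the integrand by $3|J|^{t^2/t_1^2}$. This part is $O(h^{t^2/t_1^2-1})$. If $a/n<|J|<(L+1)/n$ and $n$ is large, the integrand is at most $3Q(t_1x_n)\le3e^{-x_n^2}$. These intervals have measure at most $n/a$, so this part is at most $3e^{-x_n}/a\to0$. The intervals with $|J|\le a/n$ are handled by \eqref{eq:tiny}.

\emph{Step 4. Conclusion.} Apply Steps~2 and~3 to the full sequence, with $x_n^2\pm x_n=\log n$. This gives $\gamma_-\le M\le\tau\le\gamma_+$ for every small-scale limit. If $y_k\to\infty$ and $\gamma(y_k)\to\gamma_+$, then Step~2 with $n_k=\lceil e^{y_k^2+y_k}\rceil$ gives $M=\gamma_+$. In particular, $\tau=\gamma_+$. If instead $\gamma(y_k)\to\gamma_-$, then Step~3 with $n_k=\lfloor e^{y_k^2-y_k}\rfloor$ gives $M=\gamma_-$. This proves (i) and (ii).

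If $\gamma_-=\gamma_+$, all limit points in \eqref{eq:limit} coincide. If $\gamma_-<\gamma_+$, then $\gamma_+>\sqrt2\sigma_\infty$, and Lemma~\ref{lem:BM} gives $P(\sigma_\infty|B|_{\rho_2}<\gamma_+)>0$. So the two limit points $\sigma_\infty|B|_{\rho_2}\vee\gamma_\pm$ have different laws. \qed

\subsection*{Proof of Proposition \ref{prop:ex}}

(i) For fixed $\ell$ and $t>0$, we have $P(|Z_\ell|>tx\sqrt\ell)\le e^{-x^2}$ for all large $x$. Together with \eqref{eq:ginf}, this gives $\gamma_+\le\gamma_\infty$. By Step~1 above, $\gamma_\infty\le\gamma_-$.

(ii) Here $Q(y)=P(\sqrt v\,|B(1)|>y)$ with $v=\sup_\ell\Var(Z_\ell)/\ell$. Hence $\gamma(x)\to\sqrt{2v}$.

(iii) Let $y_k=k!$ for $k\ge1$. Let $\zeta_i$ be iid and symmetric with $P(|\zeta_i|=2y_k)=e^{-y_k^2}$, the remaining mass being at zero. Let $g_i$ be independent standard Gaussian variables, independent of the $\zeta_i$. The series $\eta_i=g_i+\zeta_i-\zeta_{i-1}$ is $1$-dependent and satisfies \eqref{D}.

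For $x=\sqrt{y_ky_{k+1}}$, $t>\sqrt2$ and large $k$,
\[
Q(tx)\le P(|g_1|>tx-4y_k)+4e^{-y_{k+1}^2}\le e^{-x^2}.
\]
So $\gamma_-\le\sqrt2$. On the other hand, $P(\eta_1\ge2y_k)\ge e^{-y_k^2}/4>e^{-(y_k+1)^2}$. Hence $\gamma(y_k+1)\ge2y_k/(y_k+1)$, and $\gamma_+\ge2$. Theorem~\ref{thm:stat}(iii) completes the proof. \qed

\subsection*{Proofs of Corollary \ref{cor:size} and Theorem \ref{thm:test}}

By Theorems~\ref{thm:iid} and~\ref{thm:stat}, $T_n^*/\widehat\sigma_n\wconv|B|_{\rho_2}\vee(\tau/\sigma_\infty)$. Corollary~\ref{cor:size} now follows from Lemma~\ref{lem:BM}.

For Theorem~\ref{thm:test}, first let $\theta_n=0$. The noise has a finite moment generating function. So by \citet{KMT}, on a suitable probability space there are standard Brownian motions $B_n$ with $\sup_u|S_n(u)-\sigma B_n(u)|=O_P(\log n/\sqrt n)$. This error is $o_P(\rho_2(h_n))$. Hence the first statistic in \eqref{eq:test} converges weakly to $\sigma|B|_{\rho_2}$. Also $\widehat\sigma_n\to\sigma$ in probability, because $\max_iD_i^2=O_P(\log n)$. By Lemma~\ref{lem:BM}, the first event in \eqref{eq:test} has limiting probability $\alpha$.

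For fixed $\lambda$ and $c$, the trimming changes the average of $\cosh(\lambda(|D_i|\wedge c))$ by $O(1/n)$. Apply the law of large numbers and let $c\to\infty$. Almost surely,
\[
\liminf_n\frac1{n-1}\sum_i\cosh(\lambda D_i^\circ)\ge\E e^{\lambda\eta_1}\,\E e^{-\lambda\eta_1}\ge\max_\pm\E e^{\pm\lambda\eta_1}.
\]
Thus $\liminf_n\widehat s_n\ge s$. By Theorem~\ref{thm:iid} and \eqref{eq:max}, $|S_n|_{\rho_2,h_n}\le\sqrt2s+o_P(1)$. Since $\sqrt2<3/2$, the second event in \eqref{eq:test} has probability tending to zero.

Under the alternative, the signal affects at most two of the differences. So $\sum_i\phi(|D_i^\circ|)\le\sum_i\phi(|\eta_i-\eta_{i-1}|)$ for every nondecreasing function $\phi$. With $\phi(x)=x^2$ this gives $\widehat\sigma_n=O_P(1)$. With $\phi(x)=e^{x^2/c^2}$ and $c$ large, it shows that the symmetrized empirical law of the $D_i^\circ$ has $\psi_2$-norm at most $c$ with probability tending to one. This law is centered and has variance proxy $\widehat s_n^{\,2}$, so $\widehat s_n\le Kc$ on that event \citep[Prop.~2.5.2]{Vershynin}. Both critical values are therefore $O_P(1)$. The larger of the two statistics in \eqref{eq:test} equals
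\[
T_n^*\ge|\theta_n|\sqrt{l_n/\log(en/l_n)}-|S_n|_{\rho_2},
\]
which tends to infinity in probability. \qed

\end{document}
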